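\documentclass[12pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\vor}{\mathrm{vor}}
\newcommand{\hsc}{\mathbf{sc}}
\newcommand{\cl}{\mathsf c}
\newcommand{\op}{\mathsf o}
\newcommand{\Com}{\mathcal Com}
\newcommand{\Lie}{\mathcal Lie}
\newcommand{\ac}{\text{\rm !`}}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The swiss-cheese operad is Koszul self-dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
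We prove that Kontsevich's swiss-cheese operad is, in every dimension, equivalent to a colored suspension of its own Koszul dual, both in spectra and in chain complexes over any commutative ring. We also determine the Koszul dual of Voronov's version. Both results hold for the little disks operad of an arbitrary subspace arrangement, which includes higher codimension and corners.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Getzler and Jones showed in \cite{GJ} that the homology of the little $n$-disks operad is Koszul, and that it is its own Koszul dual up to suspension. This self-duality is already present before passing to homology. Fresse \cite{Fr11} proved it for integral chains, and Ching and Salvatore \cite{CS} proved it in spectra. Malin \cite{Malin} later gave another proof, for a different model of the Koszul dual.

The swiss-cheese operad governs the action of an algebra over the little $n$-disks on an algebra over the little $(n-1)$-disks. In Voronov's version $\SC_n^\vor$ \cite{Vo}, an operation with open output must have an open input. Kontsevich's version $\SC_n$ \cite{Ko} has no such restriction. For $n=2$ and in characteristic zero, Hoefel and Livernet proved in \cite{HL11} that the zeroth homology of each version is Koszul. They related the duals to Leibniz pairs and to the open-closed homotopy algebras (OCHA) of Kajiura and Stasheff \cite{KS}. In \cite{HL13} they extended Koszulity to the full homology. There they also found that the analogy with little disks breaks down: after suspension, the homology of the dual of $H_*(\SC_2)$ has the same underlying collection as $H_*(\SC_2)$, but a different composition. Since neither version is formal \cite{Li,IV}, these results do not determine the Koszul duals of the operads themselves, even over $\mathbb Q$.

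\medskip

In this paper we determine these duals. Let $K$ denote the dual of the bar construction. Let $\Sigma^{n,n-1}$ denote the operadic suspension taken $n$ times in the closed color and $n-1$ times in the open color. We prove in Theorem \ref{T:main} that for every $n\geq1$ and every commutative ring $\kk$ there are equivalences of operads
\[
\Sigma^\infty_+\SC_n\simeq\Sigma^{n,n-1}K\SC_n,
\qquad
C_*(\SC_n;\kk)\simeq\Sigma^{n,n-1}KC_*(\SC_n;\kk).
\]
Thus self-duality does hold for the swiss-cheese operad, and is lost only by passing to homology. For Voronov's version we prove in Theorem \ref{T:vor} that
\[
\Sigma^\infty(F^+/\mathcal J)\simeq\Sigma^{n,n-1}K\SC_n^\vor,
\]
and likewise for chains. Here $F^+$ is the Fulton--MacPherson model of $\SC_n$, and $\mathcal J$ is the ideal generated by the operations that Voronov's version omits.

The proofs apply to the little disks operad of any finite arrangement of linear subspaces. In particular they cover Idrissi's higher-codimensional swiss-cheese operads \cite{Id} and the operads of disks in a corner. We also extend the Koszulity theorems of \cite{HL11,HL13} to all $n\geq2$ and all fields (Theorem \ref{T:koszul}).

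\medskip

The strategy is that of Ching and Salvatore \cite{CS}, whose theorem is the one-color case of ours. From them we take the operad of spheres built on weighted barycenters, and the idea of pairing the Fulton--MacPherson operad with the bar construction of an operad of disks. Our formula \eqref{E:Phi} is modelled on theirs. The new points are a barycenter condition relative to the output color, a treatment of the degenerations in which points fall onto a smaller stratum, and a face-by-face form of the duality, which gives the dual of $\SC_n^\vor$. We also keep the radii independent of the weights, and we prove that the pairing is perfect by two straight-line homotopies. As a result we need neither their restricted disks nor bar-cobar duality for spectra, and no theorem of \cite{CS} is used.

\medskip

Section 2 sets up colored operads, the bar construction and the suspension. Section 3 introduces the operads of disks and their compactified models. Section 4 constructs the pairing and proves self-duality, and Section 5 treats Voronov's version. Section 6 is about homology, and ends with a short derivation of Livernet's non-formality theorem from self-duality.

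\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item Spaces are compactly generated, spectra are orthogonal spectra, and $\mathbb S$ is the sphere spectrum. Two operads are equivalent if they are joined by a zigzag of operad maps that are componentwise weak equivalences.
\item $C_*$ denotes normalized singular chains over a commutative ring $\kk$. It takes operads to operads by the shuffle map.
\item If $X$ is a cone in a vector space, $\Sph(X)=(X\setminus0)/\R_{>0}$ is its space of rays.
\end{itemize}

\section{Colored operads and their Koszul duals}

Throughout, $V$ is a Euclidean space and $\LL$ is a finite set of linear subspaces of $V$, closed under intersection. The elements of $\LL$ are the colors. For the swiss-cheese operad they are $\cl=\R^n$ and $\op=\R^{n-1}$.

\subsection{Profiles and trees}

A \emph{profile} $a=((x_i)_{i\in I};x)$ consists of a non-empty finite family of input colors and an output color, with $x\subset x_i$ for all $i$. We exclude the case of a single input equal to $x$. Apart from the identities, our operads only have operations indexed by profiles. Unary operations that change the color are allowed.

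A \emph{cluster} of $a$ is a pair $e=(J,y)$, with $J\subset I$ and $x\subset y\in\LL$, such that $((x_j)_{j\in J};y)$ is a profile. We also write $e$ for this profile. Put $(J,y)\leq(J',y')$ if $J\subset J'$ and $y\supset y'$. The largest cluster is $a$, and the others are called \emph{inner}. Two clusters are \emph{disjoint} if their index sets are.

For $e=(J,y)$ inner, the profile $a/e$ is obtained by replacing $J$ with one input of color $y$. The clusters of $a/e$ correspond to the clusters $f$ of $a$ that are $>e$ or disjoint from $e$. We denote them by $f/e$. The compositions of an operad $O$ have the form $O(a/e)\times O(e)\to O(a)$.

A \emph{tree} on $a$ is a set $T$ of clusters that contains $a$ and whose elements are pairwise comparable or disjoint. The \emph{children} of $f\in T$ are the maximal elements of $T$ strictly below $f$, and $T_f$ is the quotient of $f$ by its children. We put $O(T)=\prod_{f\in T}O(T_f)$. There are finitely many trees on $a$.

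\subsection{The bar construction}

Let $O$ be a topological operad whose spaces have the homotopy type of finite complexes. The Boardman--Vogt space $WO(a)$ is the quotient of $\coprod_T[0,1]^{T\setminus\{a\}}\times O(T)$ in which an inner cluster $f$ of length $r_f=0$ may be erased by composing the adjacent labels. Grafting with length $1$ makes $WO$ an operad. Composition of all the labels is an equivalence $WO\to O$, and the one-vertex trees give a homotopy inverse in each profile. Let $\partial WO(a)$ be the subspace where some length equals $1$.

The \emph{bar construction} \cite{Ch,CS} is $BO(a)=\Sigma(WO(a)/\partial WO(a))$. We write $r_a$ for the suspension coordinate. A point is then represented by $b=(T,r,p)$ with $r\in[0,1]^T$ and $p\in O(T)$. It is the base point if $r_a=0$ or if some $r_f=1$. The cooperad map
\[
BO(a)\to BO(a/e)\wedge BO(e)
\]
sends $b$ to the base point if $e\notin T$. Otherwise it cuts $T$ at $e$, and $r_e$ becomes the suspension coordinate of the second factor. The \emph{Koszul dual} of $O$ is the operad of spectra $KO=\Map(BO,\mathbb S)$.

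The filtration of $BO(a)$ by the size of $T$ has as quotients wedges of the spaces $S^{|T|}\wedge O(T)_+$. Hence $BO(a)$ has the homotopy type of a finite complex, and $K$ preserves equivalences.

For a dg operad $\mathcal P$ we put $K\mathcal P=\Hom(B\mathcal P,\kk)$, where $B\mathcal P(a)=\bigoplus_T\bigotimes_{f\in T}s\mathcal P(T_f)$ is the usual bar construction. In the notation of \cite{HL11}, a Koszul operad satisfies $K\mathcal P\simeq\Lambda\mathcal P^!$, and the OCHA operad is $\Lambda^{-1}KH_0(\SC_2)$.

\subsection{Weights and the colored suspension}

For a profile $a$, let
\[
R_a=\Big(\bigoplus_{i\in I}x_i\Big)\Big/x,\qquad d(a)=\dim R_a,
\]
where $x$ is embedded diagonally. Restriction $z\mapsto z|_e$ to an inner cluster gives an exact sequence $0\to R_{a/e}\to R_a\to R_e\to0$.

A \emph{weight} is a family $t=(t_i)_{i\in I}$ of positive numbers with sum $1$. It defines an inner product $\langle z,z'\rangle=\sum t_i\,z_i\cdot z_i'$ on $\bigoplus x_i$, with norm $|z|$. For $e=(J,y)$ put $t_e=\sum_{j\in J}t_j$. When a weight is given, we identify $R_e$ with the space of vectors supported on $J$ such that $\sum t_jz_j\perp y$.

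With this identification, $R_e\subset R_f$ if $e\leq f$, and $R_e\perp R_f$ if $e$ and $f$ are disjoint. Restriction becomes orthogonal projection. A tree gives an orthogonal decomposition $R_a=\bigoplus_{f\in T}R_{T_f}$, and we write $\pi_f$ for the projection onto $R_{T_f}$.

Let $E(a)$ be the space of triples $(z,\rho,t)$, where $t$ is a weight, $\rho\in(0,1]^I$ and $z\in R_a\subset\bigoplus x_i$. To compose $(z',\rho',t')\in E(a/e)$ with $(z'',\rho'',t'')\in E(e)$, replace the entry of the new input $e$ by the entries
\begin{equation}\label{E:comp}
(z_j,\rho_j,t_j)=(z'_e+\rho'_ez''_j,\ \rho'_e\rho''_j,\ t'_et''_j),\qquad j\in J.
\end{equation}
Then $z=z'+\rho'_ez''\in R_{a/e}\oplus R_e=R_a$. So $E$ is an operad of vector bundles over the contractible spaces of pairs $(\rho,t)$, and its compositions are isomorphisms on fibers. Measuring each vector with its own weight, we have
\begin{equation}\label{E:norm}
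|z|^2=|z'|^2+t'_e(\rho'_e)^2|z''|^2 .
\end{equation}

The Thom spaces $S(a)\simeq S^{d(a)}$ of these bundles form an operad $S$ of pointed spaces. It coacts on the one-point compactifications $S^x$ of the colors by the homotopy equivalences
\[
S(a)\wedge S^x\to\bigwedge_iS^{x_i},\qquad (z,\rho,t)\wedge v\mapsto\big((v-z_i)/\rho_i\big)_i .
\]
Therefore $S$ is a model for the stable coendomorphism operad of these spheres, and $\widetilde H_*S$ is the coendomorphism operad of the graded modules $s^{\dim x}\kk$.

\begin{defn}
The \emph{colored suspension} $\Sigma^\LL$ is the componentwise product with $S$ for operads of spectra, and with $\widetilde H_*S$ for dg operads. It raises degrees by $d(a)$ in profile $a$. For $\LL=\{\R^n,\R^{n-1}\}$ we write $\Sigma^{n,n-1}$. On dg operads this is $\Lambda^{1-n}\Lambda_\cl^{-1}$ in the notation of \cite{HL11}.
\end{defn}

\section{Little disks and configurations of points}

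\subsection{Configurations}

Let
\[
C_a=\{z\in R_a\mid z|_e\neq0\text{ for every cluster }e\}.
\]
Equivalently, the points $z_i$ are distinct, and $z_i\notin y$ for every color $y\supset x$ that does not contain $x_i$.

\begin{lem}\label{L:vanish}
Let $g_1,\dots,g_k$ be pairwise disjoint inner clusters of $a$, with $k\geq0$. A vector $z\in R_a$ lies in $C_{a/g_1\cdots g_k}$ if and only if the clusters $e$ with $z|_e=0$ are exactly those with $e\leq g_i$ for some $i$. Each non-zero $z$ satisfies this for a unique family $\{g_i\}$.
\end{lem}

\begin{proof}
Put $a'=a/g_1\cdots g_k$. Let $z\in C_{a'}$ vanish on $e=(J,y)$. The points indexed by the inputs of $a'$ are distinct, so $J$ lies over a single input. The corresponding point lies in $y$, so $y$ contains the color of that input. Since $e$ is a profile, this input is one of the $g_i$, and $e\leq g_i$. Conversely, a cluster of $a'$ lifts to a cluster of $a$ lying below no $g_i$. So a vector with the stated vanishing set is in $C_{a'}$.

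Finally, if $z$ vanishes on $(J,y)$ and $(J',y')$ with $J\cap J'\neq\emptyset$, it vanishes on $(J\cup J',y\cap y')$. Hence the maximal clusters on which $z$ vanishes are pairwise disjoint.
\end{proof}

\subsection{Little disks}

\begin{defn}
Let $D(a)$ be the space of families $(z,\rho)$ of pairwise disjoint open disks in the unit disk of $V$, with centers $z_i\in x_i$ and radii $\rho_i>0$, such that the $i$-th disk misses every color $y\supset x$ that does not contain $x_i$. Insertion of disks, as in \eqref{E:comp}, makes $D$ an operad. Let $P\subset E$ be the suboperad of triples $(z,\rho,t)$ with $(z,\rho)\in D$.
\end{defn}

The maps $P(a)\to D(a)\to\Sph(C_a)$ are homotopy equivalences. Indeed, for given centers the admissible radii form a convex set, in which a point can be chosen continuously. So we may forget the radii. The same holds for the configurations in the open unit disk that represent a given ray, with or without the barycenter condition for a given weight. Finally, the space of weights is convex.

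Now let $\HH$ be a possibly empty set of linear forms on $V$ whose kernels belong to $\LL$. Let $C_a^+\subset C_a$ be defined by $\ell(z_i)\geq0$ for all $i$ and all $\ell\in\HH$ that vanish on $x$. For such an $\ell$, the function $\ell(z_i)$ is either identically zero or nowhere zero on $C_a$. So $C_a^+$ is a union of components. We write $D^+$ and $P^+$ for the corresponding unions of components of $D$ and $P$.

\emph{A composite lies in $D^+$ if and only if both factors do.} To see this, take $e=(J,y)$ in \eqref{E:comp} and $\ell$ vanishing on $x$. If $\ell$ vanishes on $y$, then $\ell(z_j)=\rho'_e\ell(z''_j)$. If it does not, the disk $e$ misses $\ker\ell$, so $\ell(z_j)$ has the sign of $\ell(z'_e)$.

In particular $D^+$ is an operad. The main examples, with $V=\R^n$, are the following.
\begin{itemize}
\item $\LL=\{\R^n\}$ and $\HH=\emptyset$ give the little $n$-disks operad.
\item $\LL=\{\R^n,\R^{n-1}\}$, with $\HH$ consisting of the last coordinate, gives $\SC_n$. As usual, the contractible spaces of color-preserving unary operations are replaced by points.
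\item $\LL=\{\R^n,\R^m\}$ and $\HH=\emptyset$ give the operads of \cite{Id}.
\item All coordinate subspaces and all coordinate forms give the operad of disks in the corner $[0,\infty)^n$.
\end{itemize}

\subsection{The compactification}

Let $F(a)$ be the closure of $\Sph(C_a)$ in $\prod_e\Sph(R_e)$, the product over all clusters of $a$. By continuity, each $u=(u_e)\in F(a)$ satisfies
\begin{equation}\label{E:positive}
u_f|_e\in\R_{\geq0}\,u_e\qquad\text{for }e\leq f.
\end{equation}
The next proposition is of a standard kind (compare \cite{Ga,Sa,Vo}). We include the proof because we need its formulas.

\begin{prop}\label{P:FM}
\begin{enumerate}
\item Given a tree $T$ and rays $z_f\in\Sph(C_{T_f})$, there is a unique $u\in F(a)$ with $u_f=z_f$ for all $f\in T$. Every point of $F(a)$ arises from exactly one such labelled tree.
\item $F(a)$ is a compact manifold with corners, with interior $\Sph(C_a)$. Its boundary is the union of the faces $F_e$, for $e$ inner, consisting of the points whose tree contains $e$.
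\item Grafting of labelled trees gives homeomorphisms $F(a/e)\times F(e)\to F_e$ and makes $F$ an operad. The composite $u$ of $u'$ and $u''$ has $u_f=u''_f$ if $f\leq e$, and $u_f=u'_{f/e}$ if $f>e$ or $f$ is disjoint from $e$. In particular $u_f|_e=0$ for $f>e$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a weight and a tree $T$. For vectors $z_f\in C_{T_f}$ and $\kappa\in[0,\infty)^{T\setminus\{a\}}$, define recursively
\begin{equation}\label{E:w}
w_f=z_f+\sum_{g\text{ child of }f}\kappa_gw_g\ \in R_f .
\end{equation}
For a cluster $e$, let $\hat e$ be the least element of $T$ that is $\geq e$. For $e\leq f\in T$ we have
\begin{equation}\label{E:restrict}
w_f|_e=\Big(\prod_{h\in T,\ \hat e\leq h<f}\kappa_h\Big)\,w_{\hat e}|_e .
\end{equation}
Let $U$ be the open set of $(z,\kappa)$ for which all the $w_{\hat e}|_e$ are non-zero. By Lemma \ref{L:vanish} it contains the locus $\kappa=0$. Let $\chi(z,\kappa)$ be the family of rays through these vectors. When all $\kappa_g>0$, formula \eqref{E:restrict} shows that $\chi(z,\kappa)$ is the configuration $w_a\in C_a$. Hence $\chi(U)\subset F(a)$.

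Restrict now to unit vectors $z_f$. Define $\psi(u)=(z,\kappa)$, where this makes sense, by
\[
z_f=\frac{\pi_fu_f}{|\pi_fu_f|},\qquad
\kappa_g=\frac{\langle u_f,z_g\rangle}{\langle u_f,z_f\rangle}\quad(g\text{ a child of }f).
\]
Then $\psi\chi=\mathrm{id}$. On the open set $\psi^{-1}(U)\subset F(a)$, the identity $\chi\psi=\mathrm{id}$ holds at the points of $\Sph(C_a)$, hence everywhere by density. So $\chi$ is a chart, and both $\chi$ and $\psi$ are given by smooth formulas.

Given $u\in F(a)$, apply Lemma \ref{L:vanish} to $u_a$, then to each resulting $u_{g_i}$, and so on. This produces the unique tree $T$ with $u_f\in\Sph(C_{T_f})$ for all $f\in T$. For this tree $\psi(u)=(z,0)$, so $u=\chi(z,0)$. This proves (1), and shows that the charts cover $F(a)$.

By \eqref{E:restrict} and Lemma \ref{L:vanish}, the tree of $\chi(z,\kappa)$ is $\{a\}\cup\{g\mid\kappa_g=0\}$, and its labels are the $w_f$. So in this chart $F_e$ is $\{\kappa_e=0\}$ if $e\in T$, and is empty otherwise. Moreover, grafting is the inclusion of this face. This proves (2) and the first assertion of (3). The formulas in (3) follow from $u_f=z_{\hat f}|_f$.
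\end{proof}

\subsection{Comparison of the two models}

Let $p\in P(T)$ have composite $(z,\rho,t)$. For $f\in T$, let $\rho_f$ be the radius, in this composite, of the disk into which $p_f$ is inserted, with $\rho_a=1$. Then $z_f:=\pi_fz$ is $\rho_f$ times the vector of centers of $p_f$. In particular $z_f\in C_{T_f}$.

\begin{lem}\label{L:shrink}
Let $\kappa\in[0,1]^{T\setminus\{a\}}$, and define $w_f$ by \eqref{E:w}. Let $g_1,\dots,g_k$ be the maximal elements $g<f$ of $T$ with $\kappa_g=0$. Then $w_f\in C_{f/g_1\cdots g_k}$ and $|w_f|^2<t_f\rho_f^2$.
\end{lem}

\begin{proof}
Multiplying all the centers and radii of an element of $P$ by a number in $(0,1]$ gives an element of $P$. Discard the labels at and below the $g_i$. Scale each remaining $p_g$ with $g<f$ by $\kappa_g$, and compose these labels with $p_f$. The result lies in $P(f/g_1\cdots g_k)$ and has vector of centers $w_f/\rho_f$. Its centers lie in the open unit disk.
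\end{proof}

By Lemmas \ref{L:vanish} and \ref{L:shrink}, the pair $(z,\kappa)$ lies in $U$. As in Salvatore's comparison for little disks \cite{Sa}, we define
\[
\gamma:WP\to F,\qquad \gamma(T,r,p)=\chi(z,\kappa)\quad\text{with }\kappa_f=1-r_f .
\]
When all $r_f<1$ this is the configuration $w_a$, which is unchanged if a cluster of length $0$ is erased. So $\gamma$ is well defined, by continuity. The description of the labelled tree of $\chi(z,\kappa)$ shows that $\gamma$ is an operad map. On one-vertex trees it is the map $P(a)\to\Sph(C_a)\subset F(a)$, so it is an equivalence.

Let $F^+$ be the union of the components of $F$ that correspond to $C^+$. We obtain equivalences of operads
\begin{equation}\label{E:models}
D^+\longleftarrow P^+\longleftarrow WP^+\stackrel{\gamma}{\longrightarrow}F^+ .
\end{equation}
In each of them a composite has the sign conditions exactly when its factors do, since this is a statement about $\pi_0$.

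The map $\gamma$ sends the face $\{r_e=1\}$ to $F_e^+$. On both sides, an intersection of faces is empty unless it comes from a tree $T$. In that case $\gamma$ restricts to the equivalence $\prod_fWP^+(T_f)\to\prod_fF^+(T_f)$. By Mayer--Vietoris,
\begin{equation}\label{E:relative}
\gamma_*:H_*(WP^+(a),\partial WP^+(a))\stackrel{\cong}{\longrightarrow}H_*(F^+(a),\partial F^+(a)).
\end{equation}

\section{The operad $\SC_n$ is Koszul self-dual}

\subsection{The pairing}

Let $u\in F(a)$, and let $b=(T,r,p)$ with $r\in[0,1]^T$ and $p\in P(T)$. Let $(z,\rho,t)$ be the composite of $p$. Using the weight $t$, we represent each ray $u_f$ by the vector of $R_f\subset R_a$ with $|u_f|^2=t_f$. Put
\begin{equation}\label{E:Phi}
\Phi(u,b)=z-\sum_{f\in T}r_f\rho_fu_f\ \in R_a .
\end{equation}
This vector is unchanged if an inner cluster of length $0$ is erased.

\begin{lem}\label{L:nonzero}
We have $\Phi(u,b)\neq0$ in each of the following cases.
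\begin{enumerate}
\item $r_a=0$. In this case $\pi_a\Phi=z_a$.
\item $r_e=1$ for some $e\in T$. In this case $\langle\Phi,u_e\rangle<0$.
\item $u\in F_e$ for some inner cluster $e\notin T$.
\end{enumerate}
\end{lem}

\begin{proof}
Case (1) holds because $\pi_au_f=0$ for the elements $f<a$ of $T$.

For (2), note that $\langle u_f,u_e\rangle\geq0$ for all $f\in T$. This follows from \eqref{E:positive} for comparable clusters, and from orthogonality for disjoint ones. Lemma \ref{L:shrink} with $\kappa=1$ gives $\langle z,u_e\rangle=\langle z|_e,u_e\rangle<t_e\rho_e$. Hence $\langle\Phi,u_e\rangle\leq\langle z,u_e\rangle-\rho_et_e<0$.

For (3), suppose that $\Phi=0$. Choose $f\in T$ minimal subject to the conditions
\[
f\geq e,\qquad u_h|_f=0\ \text{ for all }h\in T\text{ with }h>f.
\]
Such an $f$ exists, since $a$ satisfies them. Restricting the equation $\Phi=0$ to $f$ gives
\begin{equation}\label{E:zero}
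z|_f=\sum_{h\in T,\ h\leq f}r_h\rho_hu_h .
\end{equation}
For $g\leq f$ in $T$, write $u_f|_g=\mu_gu_g$ with $\mu_g\geq0$. Let $T_0$ be the set of those $g$ with $\mu_g>0$. If $g\in T_0$ and $h\in T$ satisfy $g\leq h\leq f$, then $h\in T_0$ and $u_h=u_f|_h/\mu_h$. So for $g\in T_0$, applying $\pi_g$ to \eqref{E:zero} gives
\[
z_g=c_g\,\pi_gu_f,\qquad c_g=\sum_{h\in T,\ g\leq h\leq f}r_h\rho_h/\mu_h .
\]
Since $z_g\neq0$, we have $c_g>0$. Moreover $c_g\geq c_h$ if $g$ is a child of $h$. For $g\in T_0\setminus\{f\}$ with parent $h$, put $\kappa_g=c_h/c_g\in(0,1]$, and put $\kappa_g=0$ for all other $g$. Then
\[
c_fu_f=w_f .
\]
Indeed, for $g\leq f$ both sides have $\pi_g$-component $(c_f/c_g)z_g$ if $g\in T_0$, and $0$ otherwise.

Now $e<f$ because $e\notin T$, and $u\in F_e$ gives $u_f|_e=0$. By Lemmas \ref{L:shrink} and \ref{L:vanish}, we have $e\leq g$ for some $g$ that is maximal among the elements of $T\setminus T_0$ below $f$. Let $h\in T$ with $h>g$. If $h>f$, then $u_h|_g=0$ by the choice of $f$. Otherwise $h\in T_0$, and $u_h|_g=u_f|_g/\mu_h=0$. So $g$ satisfies the two conditions, which contradicts the minimality of $f$.
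\end{proof}

We now collapse $E$ outside a neighborhood of its zero section, chosen small enough to avoid these non-zero values. Put $\delta=\min_it_i\rho_i\in(0,1]$.

\begin{lem}\label{L:ideal}
There are continuous non-decreasing functions $\varepsilon_a:(0,1]\to(0,\infty)$, depending only on the isomorphism class of $a$, such that the sets
\[
Y(a)=\{(z,\rho,t)\in E(a)\mid |z|\geq\varepsilon_a(\delta)\}
\]
form an ideal of $E$ and contain $(\Phi(u,b),\rho,t)$ in the three cases of Lemma \ref{L:nonzero}.
\end{lem}

\begin{proof}
For the composite \eqref{E:comp} we have $\delta\leq\min(\delta',\delta'',t'_e\rho'_e)$. The part of each space of $P$ where $\delta\geq\delta_0>0$ is compact. Hence so is the part of $F(a)\times[0,1]^T\times P(T)$ where the composite has $\delta\geq\delta_0$. The three cases define a closed subset of it. There are finitely many trees, so in these cases $|\Phi|\geq\eta_a(\delta)$ for some non-decreasing function $\eta_a$ with values in $(0,1]$.

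Both $e$ and $a/e$ have fewer clusters than $a$. We may therefore define $\varepsilon_a(\delta)$ inductively as the minimum of $\int_0^\delta\eta_a$ and of the numbers $\varepsilon_{a/e}(\delta)$ and $\delta\,\varepsilon_e(\delta)$, for all inner $e$. By \eqref{E:norm}, a composite satisfies $|z|\geq|z'|$ and $|z|\geq\delta|z''|$. So it lies in $Y$ as soon as one of its factors does.
\end{proof}

Thus $\bar S=E/Y$ is an operad of pointed spaces. The collapse map $S\to\bar S$ is an equivalence of operads, since $Y(a)$ is the complement of an open disk bundle.

\begin{prop}\label{P:mult}
The formula $u\cdot b=(\Phi(u,b),\rho,t)$ defines maps
\[
F^+(a)_+\wedge BP^+(a)\to\bar S(a),
\]
natural for isomorphisms of profiles. They are multiplicative: if the cooperad map at $e$ sends $b$ to $b'\wedge b''$, then
\[
(u'\circ u'')\cdot b=(u'\cdot b')\circ(u''\cdot b'').
\]
\end{prop}

\begin{proof}
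The maps respect base points by Lemma \ref{L:ideal} and cases (1) and (2) of Lemma \ref{L:nonzero}. If $e\notin T$, both sides of the identity are the base point, by case (3). Suppose that $e\in T$. Then $z=z'+\rho_ez''$, and $\rho_f=\rho_e\rho''_f$ for $f\leq e$. The inclusion $R_{a/e}\subset R_a$ is isometric, and the normalization $|u_f|^2=t_f$ is unaffected by rescaling $t$. Proposition \ref{P:FM}(3) therefore gives
\[
\Phi(u'\circ u'',b)=\Phi(u',b')+\rho_e\Phi(u'',b''),
\]
which is the composition in $E$.
\end{proof}

\subsection{The pairing is perfect}

Let $X_1$ and $X_2$ be pointed spaces with the homotopy type of finite complexes. A map $X_1\wedge X_2\to\bar S(a)$ is \emph{perfect} if its adjoint $\Sigma^\infty X_1\to\Map(X_2,\Sigma^\infty\bar S(a))$ is an equivalence. By the Whitehead theorem, this holds if and only if the slant product with the pulled-back fundamental class is an isomorphism $\widetilde H_k(X_1;\mathbb Z)\to\widetilde H^{d(a)-k}(X_2;\mathbb Z)$ for all $k$.

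\begin{prop}\label{P:perfect}
The pairing of Proposition \ref{P:mult} is perfect in every profile.
\end{prop}

\begin{proof}
If $C_a^+$ is empty, both spaces are a point. Otherwise write $BP^+(a)=X/X'$, where
\[
X=[0,1]\times WP^+(a),\qquad X'=\big(\{0,1\}\times WP^+(a)\big)\cup\big([0,1]\times\partial WP^+(a)\big).
\]
The projection $(E(a),Y(a))\to(R_a,R_a\setminus0)$ is a homology isomorphism, and $F^+(a)$ is equivalent to its interior. So it suffices to consider the slant product defined by
\[
\Phi:\Sph(C_a^+)\times(X,X')\to(R_a,R_a\setminus0).
\]
We deform this map of pairs into the Alexander duality pairing.

\smallskip
\noindent\emph{First step.} Define $w_a$ by \eqref{E:w} with $\kappa_f=1-r_f$, and put $\Phi'=w_a-r_au_a$. By Lemma \ref{L:shrink} we have $0<|w_a|<1$, and $w_a\in C_a$ exactly when no inner length is $1$. If $\Phi'=0$, then $r_a=|w_a|$ and $w_a\in C_a$. So $\Phi'$ does not vanish over $X'$.

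Consider $s\Phi+(1-s)\Phi'$ for $0<s\leq1$. If $r_a=0$, its image under $\pi_a$ is $z_a\neq0$. If $r_e=1$ for some $e\in T$, then $\langle\Phi',u_e\rangle\leq0$. For $e$ inner this is because $w_a|_e=0$, and for $e=a$ it is because $|w_a|<1$. Since $\langle\Phi,u_e\rangle<0$, the combination is again non-zero. Hence $\Phi$ and $\Phi'$ are homotopic as maps of pairs.

\smallskip
\noindent\emph{Second step.} Fix a Euclidean norm on $R_a$ that does not depend on $t$. Let $\bar w$ and $\bar u$ be the unit vectors, for this norm, on the rays of $w_a$ and $u_a$. Put
\[
\Psi=(1-r_a)\bar w-\tfrac12\bar u .
\]
A convex combination of $\Phi'$ and $\Psi$ has the form $A\bar w-A'\bar u$, with $A,A'\geq0$ not both zero. It can vanish only if $\bar w=\bar u$, which is impossible over $\partial WP^+(a)$. When $\bar w=\bar u$, both $\Phi'$ and $\Psi$ are positive multiples of $\bar u$ at $r_a=0$, and both are negative multiples at $r_a=1$. Hence $\Phi'$ and $\Psi$ are homotopic as maps of pairs.

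\smallskip
\noindent\emph{Third step.} Let $\mathbb D$ be the closed unit ball of $R_a$, and let $Z=\partial\mathbb D\cup(\mathbb D\setminus C_a^+)$. The map
\[
(1-r_a)\bar w:(X,X')\to(\mathbb D,Z)
\]
is the composite of $\mathrm{id}\times\gamma$ with a map $[0,1]\times F^+(a)\to\mathbb D$. The latter sends the boundary into $Z$ and the interior homeomorphically onto $\mathbb D\setminus Z$. By \eqref{E:relative}, the composite is a homology isomorphism. Also, $u\mapsto\bar u/2$ is a homotopy equivalence $\Sph(C_a^+)\to\mathbb D\setminus Z$.

We are thus reduced to the difference map $(\mathbb D\setminus Z)\times(\mathbb D,Z)\to(R_a,R_a\setminus0)$. The pair $(\mathbb D,Z)$ is compact and triangulable, and $\mathbb D\setminus Z$ is open in $R_a$. Up to sign, the slant product of this map is the Alexander duality isomorphism \cite[Ch.~6, \S2]{Sp}
\[
H_k(\mathbb D\setminus Z)=H_k(R_a\setminus Z,R_a\setminus\mathbb D)\cong H^{d(a)-k}(\mathbb D,Z).\qedhere
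\]
\end{proof}

\subsection{Self-duality}

\begin{lem}\label{L:formal}
Let $O$ be an operad of spaces and $Q$ an operad of well-pointed spaces, all with the homotopy type of finite complexes. A natural, multiplicative and perfect pairing $Q(a)\wedge BO(a)\to\bar S(a)$ gives equivalences of operads
\[
\Sigma^\infty Q\simeq\Sigma^\LL KO,\qquad \widetilde C_*Q\simeq\Sigma^\LL KC_*O .
\]
\end{lem}

\begin{proof}
Maps from a cooperad to an operad form an operad. Multiplicativity says that the first arrow in
\[
\Sigma^\infty Q\longrightarrow\Map(BO,\Sigma^\infty\bar S)\longleftarrow S\wedge\Map(BO,\mathbb S)
\]
is an operad map, and perfectness says that it is an equivalence. The second arrow is the canonical operad map. It is an equivalence because $BO(a)$ is homotopy finite.

For chains, define a chain map $\beta:BC_*O(a)\to\widetilde C_*BO(a)$ as follows. In the summand of a tree $T$, replace each suspension symbol by the fundamental $1$-simplex of $[0,1]$, apply the shuffle map, and push forward along $[0,1]^T\times O(T)\to BO(a)$. Filtering by the size of $T$, the Eilenberg--Zilber theorem shows that $\beta$ is a quasi-isomorphism. It is therefore a chain homotopy equivalence, since both complexes are free and bounded below.

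The shuffle map is associative and commutative. So the two maps from $BC_*O(a)$ to $\widetilde C_*(BO(a/e)\wedge BO(e))$, obtained by decomposing before or after applying $\beta$, are equal. We obtain operad maps
\[
\widetilde C_*Q\longrightarrow\Hom(BC_*O,\widetilde C_*\bar S)\longleftarrow\widetilde C_*S\otimes KC_*O .
\]
The first induces the slant product, so it is a quasi-isomorphism. So is the second, because $BC_*O(a)$ is homotopy equivalent to a bounded complex of finitely generated free modules.

Finally, let $\tau(a)\subset\widetilde C_*(S(a);\mathbb Z)$ consist of the cycles of degree $d(a)$ and all chains of higher degree. Since $d(a)=d(a/e)+d(e)$, this is a suboperad. The operad maps $\widetilde C_*(S;\mathbb Z)\leftarrow\tau\to\widetilde H_*(S;\mathbb Z)$ are componentwise chain homotopy equivalences. Tensoring them with $KC_*O$ completes the zigzag.
\end{proof}

\begin{thm}\label{T:main}
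For every $\LL$ and $\HH$, and every commutative ring $\kk$, there are equivalences of colored operads
\[
\Sigma^\infty_+D^+\simeq\Sigma^\LL KD^+,\qquad C_*D^+\simeq\Sigma^\LL KC_*D^+ .
\]
In particular, for every $n\geq1$,
\[
\Sigma^\infty_+\SC_n\simeq\Sigma^{n,n-1}K\SC_n,\qquad C_*\SC_n\simeq\Sigma^{n,n-1}KC_*\SC_n .
\]
\end{thm}

\begin{proof}
By Propositions \ref{P:mult} and \ref{P:perfect}, Lemma \ref{L:formal} applies to $Q=(F^+)_+$ and $O=P^+$. Now use \eqref{E:models}.
\end{proof}

All the maps of spectra in this zigzag commute with the linear isometries of $V$ that preserve each element of $\LL$ and of $\HH$. For $\SC_n$, the equivalence is thus $O(n-1)$-equivariant.

\section{The Koszul dual of $\SC_n^\vor$}

\subsection{A suboperad and an ideal}

Call a profile \emph{anchored} if one of its inputs has the color of the output. If $a/e$ and $e$ are anchored, so is $a$. Hence the anchored profiles define suboperads $D^\vor\subset D^+$ and $P^\vor\subset P^+$. For $D^+=\SC_n$ we get $D^\vor=\SC_n^\vor$.

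If $a$ is anchored, so is each $a/e$. It follows that all the $T_f$ of a tree are anchored if and only if all the clusters $f\in T$ are.

Let $\mathcal J\subset F^+$ be the ideal generated by the operations whose profile is not anchored. If $a$ is not anchored, then $\mathcal J(a)=F^+(a)$. Otherwise $\mathcal J(a)$ is the union of the faces $F_e^+$ with $e$ not anchored. For the swiss-cheese operad, these are the faces where a group of interior points falls onto the boundary hyperplane without including a boundary point. With the convention $X/\emptyset=X_+$, the quotient $F^+/\mathcal J$ is an operad of pointed spaces.

\subsection{The duality}

\begin{thm}\label{T:vor}
For every $\LL$ and $\HH$, and every commutative ring $\kk$, there are equivalences of colored operads
\[
\Sigma^\infty(F^+/\mathcal J)\simeq\Sigma^\LL KD^\vor,\qquad
\widetilde C_*(F^+/\mathcal J)\simeq\Sigma^\LL KC_*D^\vor .
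\]
\end{thm}

\begin{proof}
Fix $a$. For a set $M$ of inner clusters, let $F_M\subset F^+(a)$ be the intersection of the faces $F_e^+$ with $e\in M$. Let $B^M\subset BP^+(a)$ consist of the base point and the points represented by a tree containing no element of $M$. For two such sets with $M\cap N=\emptyset$, put
\[
F(M,N)=F_M\Big/\bigcup_{e\in N}F_{M\cup e},\qquad
B(M,N)=B^N\Big/\Big(*\cup\bigcup_{e\in M}B^{N\cup e}\Big).
\]
By Lemma \ref{L:nonzero}(3), the pairing sends $F_e^+\times B^{\{e\}}$ to the base point. It therefore induces maps $F(M,N)\wedge B(M,N)\to\bar S(a)$. We show by induction on $|N|$ that they are all perfect.

Let $N=\emptyset$. If $T=M\cup\{a\}$ is not a tree, both spaces are a point. If it is a tree, then
\[
F(M,\emptyset)=\bigwedge_{f\in T}F^+(T_f)_+,\qquad B(M,\emptyset)=\bigwedge_{f\in T}BP^+(T_f).
\]
By multiplicativity, the pairing is the smash product of the pairings for the $T_f$, followed by the equivalence $\bigwedge_f\bar S(T_f)\to\bar S(a)$. So it is perfect by Proposition \ref{P:perfect}.

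For $e\notin M\cup N$ there are cofiber sequences
\begin{gather*}
F(M\cup e,N)\to F(M,N)\to F(M,N\cup e),\\
B(M,N\cup e)\to B(M,N)\to B(M\cup e,N).
\end{gather*}
The pairings give a strictly commuting map from the first sequence to the dual of the second. The five lemma then gives the inductive step.

If $a$ is anchored, take $M=\emptyset$ and let $N$ be the set of clusters that are not anchored. Then $F(M,N)=(F^+/\mathcal J)(a)$ and $B(M,N)=BP^\vor(a)$. If $a$ is not anchored, both $(F^+/\mathcal J)(a)$ and $BP^\vor(a)$ are a point. So we have a perfect pairing between $F^+/\mathcal J$ and $BP^\vor$. It is multiplicative, because it is induced on a quotient operad and a subcooperad. Now apply Lemma \ref{L:formal} and the equivalence $P^\vor\to D^\vor$.
\end{proof}

\section{The homology is Koszul but not self-dual}

In this section $\kk$ is a field of any characteristic and $n\geq2$. We put $\hsc_n=H_*(\SC_n)$ and $\hsc_n^\vor=H_*(\SC_n^\vor)$. We write $(k,l;\op)$ for the profile with $k$ closed inputs, $l$ open inputs and open output, and similarly for closed output.

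\subsection{The homology operads}

Let $e_n$ be the homology of the little $n$-disks operad. Then $e_1$ is the associative operad. For $n\geq2$ we have $e_n=\Com\circ\Lie_n$, the Poisson operad with a bracket $\lambda$ of degree $n-1$ \cite{Co}. In the next two formulas we put $e_n(0)=\kk$, and composing with its generator forgets a point.

Recording the closed and the open centers separately gives
\[
\hsc_n(k,l;\op)=e_n(k)\otimes e_{n-1}(l).
\]
With the Koszul signs, the compositions at a closed and at an open input are
\[
(g\otimes h)\circ_i^\cl g'=\pm(g\circ_ig')\otimes h,\qquad
(g\otimes h)\circ_j^\op(g'\otimes h')=\pm gg'\otimes(h\circ_jh')
\]
(compare \cite{Vo}). The product $gg'$ appears because, once the open points are forgotten, the inserted closed points can be moved within the $j$-th disk to the lower half-space. A hyperplane then separates them from the other closed points. We write $\alpha$ for the generator of $\hsc_n(1,0;\op)$.

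\subsection{Koszulity}

A weight-graded operad is \emph{Koszul} if the homology of its bar construction is concentrated where the number of vertices equals the weight. The operads $\Com$, $\Lie_n$ and $e_1$ are Koszul over any field \cite{Fr04}.

Suppose that an operad is filtered by the number of generators and that the associated graded operad is Koszul. Then the latter is quadratic, and the lifts of its relations give a quadratic-linear presentation that is Koszul in the sense of \cite{GTV}. This is the notion used in \cite{HL11,HL13}.

The next lemma is a form of Markl's theorem on distributive laws \cite{Mk}. We give a proof valid in any characteristic.

\begin{lem}\label{L:distr}
Let $\mathcal P$ be an operad with a weight grading by $\mathbb N^2$, having only the identities in weight $(0,0)$. Put $\mathcal A=\mathcal P^{(*,0)}$ and $\mathcal B=\mathcal P^{(0,*)}$. If composition $\mathcal A\circ\mathcal B\to\mathcal P$ is an isomorphism and $\mathcal A$ and $\mathcal B$ are Koszul, then $\mathcal P$ is Koszul for the total weight.
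\end{lem}

\begin{proof}
There are no operations of arity $0$, so a composition product is a direct sum of tensor products and satisfies the K\"unneth formula. For a right $\mathcal P$-module $M$, let $\Tor_*(M)$ be the homology of the twisted product $M\circ B\mathcal P$, graded by the number of vertices. It can be computed from any resolution by free right modules \cite{Fr04}. For the unit collection it is $H(B\mathcal P)$.

View $\mathcal B$ as the quotient of $\mathcal P$ by the ideal of positive first weight. Since the Koszul complex of $\mathcal A$ is acyclic, $\mathcal A^{\ac}\circ\mathcal P=(\mathcal A^{\ac}\circ\mathcal A)\circ\mathcal B$ is a free resolution of $\mathcal B$. Its $j$-th term is generated in weight $j$, so $\Tor_j(\mathcal B)$ has weight $j$.

The Koszul complex $\mathcal B^{\ac}\circ\mathcal B$ resolves the unit collection by right $\mathcal P$-modules. It gives a spectral sequence from $\mathcal B^{\ac}\circ\Tor(\mathcal B)$ to $H(B\mathcal P)$. On its first page the total degree equals the weight, so the same holds for $H(B\mathcal P)$.
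\end{proof}

\begin{thm}\label{T:koszul}
For every $n\geq2$ and over every field, $\hsc_n^\vor$ and $H_0(\SC_n^\vor)$ are quadratic Koszul operads, and $\hsc_n$ and $H_0(\SC_n)$ are quadratic-linear Koszul operads.
\end{thm}

\begin{proof}
Let $g\in e_n(k)$ be a product of $j$ Lie monomials. Give $g$ the weight $(j-1,k-j)$. Lemma \ref{L:distr} then shows that $e_n$ is Koszul. For $h\in e_{n-1}(l)$ with $l\geq1$, give $g\otimes h$ the weight $(j,k-j+l-1)$. By the composition formulas, this is a weight grading of $\hsc_n^\vor$, and $\hsc_n^\vor=\mathcal A\circ\mathcal B$.

Here $\mathcal B$ is $\Lie_n$ in the closed color and $e_{n-1}$ in the open color, with no mixed operations. So it is Koszul. The operad $\mathcal A$ describes a commutative algebra with a module. Its bar complex in profile $(k,1;\op)$ is $B\Com(k+1)$, so it is Koszul too. Hence $\hsc_n^\vor$ is Koszul.

For $\hsc_n$ we argue as Hoefel and Livernet do. Take as generators $\alpha$ and the binary operations of $\hsc_n^\vor$. In an anchored profile, all operations are obtained without $\alpha$. In profile $(k,0;\op)$ at least one $\alpha$ is needed, and one suffices, since $\hsc_n(k,0;\op)=\alpha\circ e_n(k)$. So the associated graded operad is bigraded by the number of $\alpha$'s and the number of binary generators. It equals $\mathcal A'\circ\hsc_n^\vor$, where $\mathcal A'$ is the free operad on $\alpha$. By Lemma \ref{L:distr} it is Koszul.

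The statements about $H_0$ follow by taking the summands of internal degree $0$ in the bar complexes.
\end{proof}

\begin{cor}
For the swiss-cheese operad there is an isomorphism of operads
\[
\widetilde H_*(F^+/\mathcal J)\cong\Sigma^{n,n-1}\Lambda(\hsc_n^\vor)^! .
\]
For $n=2$, this operad has $\Lambda_\cl^{-1}\mathcal{LP}$ as a retract, where $\mathcal{LP}$ is the operad of Leibniz pairs.
\end{cor}

\begin{proof}
Filtering $KC_*\SC_n^\vor$ by the number of vertices gives a spectral sequence of operads with second page $H(K\hsc_n^\vor)$. By Theorem \ref{T:koszul}, this page is $\Lambda(\hsc_n^\vor)^!$, and it lies in filtration $|I|-1$ in each profile. So there are no further differentials and no extension problems. Now apply Theorem \ref{T:vor}. Finally, $H_0(\SC_2^\vor)$ is a retract of $\hsc_2^\vor$, and its quadratic dual is $\mathcal{LP}$ by the computation in \cite{HL11}.
\end{proof}

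\subsection{Non-formality}

For $n=2$ and characteristic zero, the first assertion below is in \cite{HL13}. The second is Livernet's theorem \cite{Li}, which she proved with Massey products.

\begin{prop}
For $n\geq2$, the operads $\Sigma^{n,n-1}H(K\hsc_n)$ and $\hsc_n$ are not isomorphic. Consequently $C_*\SC_n$ is not formal.
\end{prop}

\begin{proof}
In degree $0$, the components $(1,0;\op)$ and $(2,0;\cl)$ of $\Sigma^{n,n-1}K\hsc_n$ are spanned by the duals $\alpha^*$ and $\lambda^*$. In the bar complex of profile $(2,0;\op)$, the only two-vertex tree whose labels have total degree $n-1$ is the one labelled by $\alpha$ and $\lambda$. So, up to sign, $\alpha^*\circ\lambda^*$ is the boundary of the cochain dual to the one-vertex tree labelled by $\alpha\circ\lambda$. The composition of these two degree $0$ components therefore vanishes in homology. In $\hsc_n$ the corresponding composition is an isomorphism onto $H_0(\SC_n(2,0;\op))=\kk$. This proves the first assertion.

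If $C_*\SC_n$ were equivalent to $\hsc_n$, Theorem \ref{T:main} would give
\[
\hsc_n\cong\Sigma^{n,n-1}H(KC_*\SC_n)\cong\Sigma^{n,n-1}H(K\hsc_n),
\]
which contradicts the first assertion.
\end{proof}

\end{document}
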